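\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\zbf}{\mathbf{z}}
\newcommand{\tbf}{\mathbf{t}}
\newcommand{\pbf}{\mathbf{p}}
\newcommand{\ubf}{\mathbf{u}}
\newcommand{\vbf}{\mathbf{v}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{When Does AdaBoost Overfit?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
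AdaBoost is consistent when it is stopped after $n^{1-\epsilon}$ rounds, and Bartlett and Traskin asked what happens between that time and $n^2\log n$. We answer their question for decision trees. In dimension $d\ge2$, with trees of depth $s\ge d$ and $T_n\to\infty$ rounds, AdaBoost is universally consistent if and only if $T_n=o\big(4^{-s}n^2/(\log n)^{2d-1}\big)$. The depth may be fixed or may grow up to $(1-\epsilon)\log_2n$. We also show that further boosting never repairs the damage. For noisy labels and a bounded covariate density, the excess risk stays bounded away from zero at all times beyond a constant multiple of this threshold, and the same holds for every ensemble with nearly maximal margin. The proofs treat a tree ensemble as the distribution function of a signed measure, following the recent analysis of XGBoost by Ki and Guntuboyina. They rest on two new estimates: the exact order $2^s(\log n)^{d-1/2}/n$ of the maximum margin, and a covering bound showing that spiky interpolants cannot come close to that margin.
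\end{abstract}

\section{Introduction}

Consider binary classification with data $(\xbf^{(1)},y_1),\dots,(\xbf^{(n)},y_n)$ drawn independently from a distribution $P$ on $\R^d\times\{-1,1\}$, where $d\ge2$ is fixed. A function $f:\R^d\to\R$ predicts the label $1$ where $f\ge0$ and $-1$ elsewhere. We write $\err(f)$ for its probability of error and $\err^*$ for the Bayes risk.

Let $\HH_s$ be the class of decision trees of depth at most $s$, with splits $x_j\ge t$ versus $x_j<t$ and leaf values $\pm1$. AdaBoost \cite{FS97} starts from $F_0=0$. In round $t$ it forms probability weights $w_i\propto\exp(-y_iF_{t-1}(\xbf^{(i)}))$, and calls $\sum_iw_iy_ih(\xbf^{(i)})$ the \emph{edge} of a tree $h$. It selects $h_t\in\HH_s$ whose edge $\gamma_t$ is at least $\rho$ times the largest edge in $\HH_s$, and sets
\begin{equation}\label{eq:ada}
F_t=F_{t-1}+a_th_t,\qquad a_t=\nu\artanh\gamma_t .
\end{equation}
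The constants $\rho,\nu\in(0,1]$ allow for inexact tree fitting and for shrinkage; the original algorithm has $\rho=\nu=1$. Ties, including the placement of a split between observations, may be broken in any measurable way. If $\gamma_t=1$, the algorithm stops and returns $h_t$ from then on. It is \emph{universally consistent} with $T_n$ rounds if $\err(F_{T_n})\to\err^*$ in probability for every $P$.

How long AdaBoost can be run is one of the oldest questions about it. Breiman \cite{Br04} analyzed its population version, and Jiang \cite{Ji04} showed that some stopping time is consistent under regularity conditions. Consistency with restricted step sizes or data-driven stopping was studied in \cite{ZY05,BRZ06}. Bartlett and Traskin \cite{BT07} proved universal consistency of the unmodified algorithm for $T_n=n^{1-\epsilon}$. They observed that the training error can vanish after order $n^2\log n$ rounds, and left the range in between as an open problem.

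What happens after the training error vanishes has also been disputed. In one dimension, boosting forever can behave like the nearest neighbor rule and be inconsistent \cite{Ji02}. In higher dimensions, an ensemble can fit each noisy label with a spike of negligible volume. Wyner, Olson, Bleich and Mease \cite{WOBM17} argued from simulations that boosting with large trees tends to find such fits, and recommended against early stopping (see also \cite{MW08}).

Throughout, the depth $s$ may depend on $n$ subject to
\begin{equation}\label{eq:depth}
2\le s\le(1-\epsilon)\log_2n
\end{equation}
for a fixed $\epsilon>0$, and $k:=\min(s,d)$ does not depend on $n$. Put
\begin{equation}\label{eq:lambda}
\lambda_n:=\frac{n}{(\log n)^{k-1/2}},\qquad T_n^*:=4^{-s}\lambda_n^2=\frac{n^2}{4^s(\log n)^{2k-1}} .
\end{equation}
We prove the following.
\begin{enumerate}
\item For $s\ge d$ and $T_n\to\infty$, AdaBoost is universally consistent if and only if $T_n/T_n^*\to0$ (Theorem \ref{thm:iff}). This closes the gap of Bartlett and Traskin for trees, including the logarithmic factor.
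\item If the covariates have a bounded density on the unit cube and the labels are noisy, then $\err(F_T)\ge\err^*+c$ simultaneously for all $T\ge CT_n^*$, with probability tending to one (Theorem \ref{thm:overfit}). In particular, boosting forever is inconsistent in every dimension $d\ge2$ and at every depth in \eqref{eq:depth}.
\item Under the same assumptions, the maximum margin of a tree ensemble has exact order $2^s/\lambda_n$ (Theorem \ref{thm:margin}).
\end{enumerate}

Our starting point is the idea of Ki and Guntuboyina \cite{KG26}. They represent a tree ensemble as an integral of box indicators against signed measures, and show that the total variation of these measures is comparable to Hardy--Krause variation. They use this to bound the risk of a norm-constrained least squares estimator. We use the representation in two directions. Sampling from the measure compresses any ensemble of moderate norm. Integrating a suitable random density produces an ensemble of moderate norm that interpolates arbitrary labels. The two calculations meet at the scale $\lambda_n$.

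The logarithmic factor in $\lambda_n$ is essential to the argument. Isolating every observation in a tiny box has norm of order $n$ and is harmless. The cheapest interpolant saves only a power of $\log n$, but it has to spread the influence of the noisy labels in order to do so.

Section \ref{sec:variation} introduces the box variation and the covering bound. Section \ref{sec:margin} determines the maximum margin, and Section \ref{sec:risk} applies both to AdaBoost. Section \ref{sec:discussion} describes the limits of the results. All proofs are in the Appendix.

\section{The Box Variation $V_k(\cdot)$}\label{sec:variation}

A \emph{box} is a product of $d$ intervals, each of the form $[l,u)$, $[l,\infty)$, $(-\infty,u)$ or $\R$. It \emph{constrains} the coordinates whose interval is not $\R$. The \emph{weight} of a finite linear combination is the sum of the absolute values of its coefficients.

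\begin{definition}
For a finite linear combination $f$ of trees in $\HH_s$, let $\|f\|_s$ be the infimum of the weights of all such representations of $f$. The box variation $V_k(f)$ is the infimum of the weights of all representations of $f$ by indicators of boxes that constrain at most $k$ coordinates.
\end{definition}

Apart from the treatment of constants and factors depending on $k$, this is the complexity measure of \cite{KG26}. By inclusion--exclusion, each such box is a signed sum of at most $2^k$ \emph{orthants} $\{x_j\ge t_j,\ j\in J\}$ with $|J|=k$ and $t_j\in[-\infty,\infty)$. The next result (proved in Appendix \ref{pf:compare}) tracks the effect of depth.

\begin{proposition}\label{prop:compare}
\begin{enumerate}[label=(\alph*)]
\item $V_k(f)\le2^s\|f\|_s$.
\item Cut $\R^d$ into $2^{s-k}$ slabs by splits on $x_1$. Suppose $f=\sum_jf_j$, where $f_j$ is a combination, of weight at most $w$, of boxes that lie in the $j$th slab and constrain only $x_1,\dots,x_k$. Then $\|f\|_s\le2^kw$.
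\end{enumerate}
\end{proposition}

\subsection{Covering Ensembles Outside a Small Set}

The following bound (proved in Appendix \ref{pf:cover}) holds for arbitrary points.

\begin{proposition}\label{prop:cover}
Let $\delta\in(0,1/2)$, $V\ge\zeta>0$ and $\zbf^{(1)},\dots,\zbf^{(M)}\in\R^d$, where $M\ge M_0(d,\delta)$. There is a set $\NN\subset\R^M$ with
\[
\log|\NN|\le C_d\,\frac V\zeta\,(\log M)^{k-1/2}\sqrt{\log(1/\delta)}
\]
such that, for every $f$ with $V_k(f)\le V$, some $g\in\NN$ satisfies $|f(\zbf^{(i)})-g_i|\le\zeta$ for all but at most $\delta M$ indices $i$.
\end{proposition}

The exponent $k-1/2$ is that of the $L^2$ entropy bound of Blei, Gao and Li \cite{BGL07} for distribution functions under Lebesgue measure. An $L^2$ bound, however, would produce the factor $\delta^{-1/2}$, and the bracketing bound of Gao \cite{Ga13} used in \cite{KG26} has a larger logarithmic exponent. We need both the exponent $k-1/2$ and a factor that is $o(\log(1/\delta))$. The proof combines Maurey's sampling method \cite{Pi81} with corrections stored in a range tree.

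Proposition \ref{prop:cover} has two statistical consequences (proved in Appendix \ref{pf:cors}). The first says that ensembles well below the scale $\lambda_n$ cannot overfit.

\begin{corollary}\label{cor:uniform}
For every bounded Lipschitz function $\phi$ and every $\eta>0$, there is $a>0$ such that, for every $P$,
\[
\P\bigg(\sup_{V_k(f)\le a\lambda_n}\Big|\frac1n\sum_{i=1}^n\phi\big(y_if(\xbf^{(i)})\big)-\E\phi(yf(\xbf))\Big|>\eta\bigg)\to0 .
\]
\end{corollary}

The second says that an ensemble at the scale $\lambda_n$ cannot fit noise harmlessly. We call $P$ \emph{noisy} if $\P(y=1\mid\xbf)\notin\{0,1/2,1\}$ with positive probability. Equivalently, there are a Borel set $E$, a sign $\sigma$ and $\epsilon_0>0$ such that
\begin{equation}\label{eq:noise}
\P(y=\sigma\mid\xbf)\ge\tfrac12+\epsilon_0\ \text{ on }E,\qquad\alpha:=\P(\xbf\in E,\ y=-\sigma)>0 .
\end{equation}

\begin{corollary}\label{cor:spike}
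Assume \eqref{eq:noise}. For every $A>0$ there is $c>0$ such that the following holds with probability tending to one. If $V_k(f)\le A\lambda_n$ and $y_if(\xbf^{(i)})\ge1$ for all but at most $\alpha n/4$ indices, then $\err(f)\ge\err^*+c$.
\end{corollary}

\section{The Maximum Margin}\label{sec:margin}

Define
\[
\gamma_n^*:=\sup_{\|f\|_s\le1}\ \min_i\,y_if(\xbf^{(i)}).
\]
For any probability weights on the sample, some tree has edge at least $\gamma_n^*$. Lower bounds on $\gamma_n^*$ therefore control the speed of AdaBoost. For these we assume that
\begin{equation}\label{eq:density}
\xbf\text{ has a density on }[0,1)^d\text{ bounded by a constant }B .
\end{equation}

\begin{theorem}\label{thm:margin}
\begin{enumerate}[label=(\alph*)]
\item Assume \eqref{eq:density}. With probability tending to one, uniformly over $s$ in \eqref{eq:depth}, there is an ensemble $f$, vanishing on $\{x_1\ge1\}$, with
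\[
f(\xbf^{(i)})=y_i\ \text{ for all }i,\qquad\|f\|_s\le C\,2^{-s}\lambda_n .
\]
Here $C$ depends only on $d,\epsilon$ and $B$. In particular, $\gamma_n^*\ge2^s/(C\lambda_n)$.
\item If $\err^*>0$, there is $C'$ such that $\gamma_n^*\le C'2^s/\lambda_n$ with probability tending to one.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{pf:margin}. Part (a) places no condition on the labels, because any labeled sample can be embedded in a somewhat larger sample of pure noise. Its core is the next result (proved in Appendix \ref{pf:poisson}).

\begin{proposition}\label{prop:poisson}
Let $k\ge2$. Attach independent fair signs to the points of a Poisson process of intensity $2^L$ on $[0,1)^k$. Let $W_L$ be the least weight of a combination of boxes in $[0,1)^k$ that equals the attached sign at every point. For all sufficiently large integers $L$,
\[
\E W_L\le C_k\,2^L/L^{k-1/2}.
\]
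\end{proposition}

\begin{remark}
The exponent $k-1/2$ also governs Tusn\'ady's problem on the discrepancy of boxes. Its lower bound was recently proved by Wei \cite{We26} in the plane, and by Wengiel \cite{Wn26} and Lei \cite{Le26} in higher dimensions. It is tied to the small ball problem for the Brownian sheet, solved in \cite{BNU26}. Those discrepancy bounds concern colorings by $\pm1$, with a small fraction of deletions allowed in \cite{Le26}. The weights of AdaBoost are arbitrary and can concentrate on very few points, so we have to fit every point.

Our Lemma \ref{lem:riesz} is a variant of Wengiel's estimate for random product test functions with their low Haar frequencies removed. Such products go back to \cite{Ha81,Te95}. The new step is to pass from an approximate fit to exact interpolation while losing only a constant factor. We do this by fitting residuals on a sequence of mutually transverse partitions, much as product codes are decoded one direction at a time \cite{El54}.
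\end{remark}

\section{Risk of AdaBoost}\label{sec:risk}

Let
\[
S_T:=-\log\Big(\frac1n\sum_{i=1}^ne^{-y_iF_T(\xbf^{(i)})}\Big),
\]
and put $G_T:=2F_T/S_T$ when $S_T>0$. If the algorithm has stopped at a tree with edge one, put $S_T:=\infty$ and $G_T:=F_T$. We use the following form of the classical estimates for AdaBoost \cite{FS97,SFBL98} (proved in Appendix \ref{pf:ada}).

\begin{lemma}\label{lem:ada}
\begin{enumerate}[label=(\alph*)]
\item $S_T\ge\frac\nu2\sum_{t\le T}\gamma_t^2\ge\frac{\nu\rho^2}2T(\gamma_n^*)^2$ and $\|F_T\|_s\le2S_T+\sqrt{2TS_T}$, unless the algorithm has stopped.
\item If $S_T\ge1$, then $y_iG_T(\xbf^{(i)})\ge1$ for all but at most $ne^{-S_T/2}$ indices, and
\[
\|G_T\|_s\le\min\big\{4+3\sqrt T,\ 4/(\rho\gamma_n^*)\big\}.
\]
\end{enumerate}
\end{lemma}

Combining this with the previous two sections gives our main results (proved in Appendices \ref{pf:overfit} and \ref{pf:iff}).

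\begin{theorem}\label{thm:overfit}
Assume \eqref{eq:depth} and \eqref{eq:density}, and let $P$ be noisy. There are $c,C>0$, depending only on $P,\epsilon,\rho$ and $\nu$, such that
\[
\P\big(\err(F_T)\ge\err^*+c\ \text{ for all }T\ge CT_n^*\big)\to1 .
\]
With probability tending to one, the same lower bound holds for every $f$ with $\|f\|_s\le1$ and $\min_iy_if(\xbf^{(i)})\ge\rho\gamma_n^*$.
\end{theorem}

\begin{theorem}\label{thm:iff}
Let $2\le d\le s\le(1-\epsilon)\log_2n$ and $T_n\to\infty$. AdaBoost with $T_n$ rounds is universally consistent if and only if
\[
T_n=o\bigg(\frac{n^2}{4^s(\log n)^{2d-1}}\bigg).
\]
\end{theorem}

The assumption $s\ge d$ makes the span of $\HH_s$ dense for every covariate distribution. Theorem \ref{thm:overfit} does not need it.

\section{Discussion}\label{sec:discussion}

\subsection{Interpolation in Fixed and Growing Dimension}

Theorem \ref{thm:overfit} applies to the model that motivates \cite{WOBM17}: uniform covariates on a square, with $\P(y=1\mid\xbf)=3/4$. Consistent interpolating ensembles exist in that model, but none has a margin comparable to $\gamma_n^*$. Inconsistency of minimum-norm interpolation in fixed dimension is known for the Laplace kernel \cite{RZ19} and for Sobolev norms \cite{KSNM26}. For linear features whose dimension grows with $n$, boosting and maximum $\ell_1$-margin classifiers are analyzed in \cite{LS22,CKLG21}. Our constants depend on $d$, and we make no claim about that regime.

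\subsection{Stumps, Very Deep Trees, and Greedy Tree Fitting}

Three cases lie outside our results. For stumps ($k=1$), the placement of splits between neighboring observations affects a constant fraction of the domain, so the risk depends on tie-breaking. For trees with $n^{1-o(1)}$ leaves, the slabs in Proposition \ref{prop:compare} contain too few points to give the same logarithmic saving. Finally, a greedy tree builder need not attain a fixed fraction of the best edge. Without that guarantee, Theorem \ref{thm:margin} still describes the maximum margin, but the algorithm may never approach it.

\appendix
\section{Proofs}

Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $d$, which may change from line to line.

\subsection{Proofs of Propositions and Corollaries in Section \ref{sec:variation}}

\subsubsection{Proof of Proposition \ref{prop:compare}}\label{pf:compare}
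\begin{proof}
A tree in $\HH_s$ has at most $2^s$ leaves, and each leaf is a box constraining at most $k$ coordinates. This gives (a).

For (b), write $f_j$ as a combination of orthants of weight at most $2^kw$. An orthant indicator is the average of the constant $1$ and a tree in $\HH_k$, and $\HH_k$ is closed under negation. Hence $f_j/(2^kw)$ is the mean of a random tree $h_j\in\HH_k$ taking finitely many values. The slabs are the leaves of a tree of depth $s-k$. Attaching $h_j$ to the $j$th leaf gives a random element of $\HH_s$ with mean $f/(2^kw)$.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:cover}}\label{pf:cover}
\begin{proof}
\textbf{Step 1: Reduction to a distribution function.}
Expand $f$ in orthants and group the terms by coordinate set and by sign. Then $f$ is a signed sum of $2\binom dk$ distribution functions of nonnegative measures, each of mass at most $2^{k+1}V$. It suffices to approximate each of them, with $\zeta$ and $\delta$ divided by $2\binom dk$.

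Replace the observed values of each coordinate by their ranks $0,1,\dots$. Move each threshold up to the next observed value, discarding the orthant if there is none. After rescaling, we must approximate
\[
F(\zbf)=\mu\{\tbf:\tbf\le\zbf\}
\]
to accuracy $1$ at $M$ given points. Here $\mu$ is a measure of mass at most $V$ on $\{0,\dots,2^m-1\}^k$, $V\ge1$, and $m=\lceil\log_2M\rceil+1$. Put
\[
N=m^{k-1},\qquad D=m^{k-2},\qquad\tau=C_0\sqrt{ND\log(1/\delta)},\qquad\Delta=\sqrt D/\tau,
\]
where $C_0$ is a large absolute constant. For large $M$ we have $\tau\le ND$.

A \emph{node} is a product of $k-1$ dyadic intervals of integers with lengths in $\{1,2,\dots,2^{m-1}\}$. Every point of $\{0,\dots,2^m-1\}^{k-1}$ lies in $N$ nodes. For each given point $\zbf$, the set $\prod_{j<k}[0,z_j]$ is a disjoint union of a family $\mathcal B(\zbf)$ of at most $N$ nodes.

\textbf{Step 2: A random approximation.}
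Let $\Pi$ and $\Pi'$ be independent Poisson processes with intensities $\tau\mu$ and $\tau\mu/D$. For a node $B$, put $E_B(u)=(\mu-\Pi/\tau)(B\times[0,u])$. Its \emph{checkpoints} $c_{B,1}<c_{B,2}<\cdots$ are the last coordinates of the points of $\Pi'$ whose first $k-1$ coordinates lie in $B$. Set $c_{B,0}=-1$. With independent uniform variables $U_B\in[0,1)$, let
\[
q_{B,j}=\lfloor E_B(c_{B,j})/\Delta+U_B\rfloor,
\]
so that $q_{B,0}=0$. For a given $\zbf$, let $j(B)$ index the last $c_{B,j}\le z_k$, and define
\[
g(\zbf)=\sum_{B\in\mathcal B(\zbf)}\big\{\Pi(B\times[0,z_k])/\tau+\Delta q_{B,j(B)}\big\}.
\]
If $\Omega$ is the disjoint union of the gaps $B\times(c_{B,j(B)},z_k]$ over $B\in\mathcal B(\zbf)$, then
\begin{equation}\label{eq:coverror}
F(\zbf)-g(\zbf)=(\mu-\Pi/\tau)(\Omega)+\sum_{B\in\mathcal B(\zbf)}\big\{E_B(c_{B,j(B)})-\Delta q_{B,j(B)}\big\}.
\end{equation}

A gap has mass greater than $u$ only if $\Pi'$ avoids the shortest set $B\times[v,z_k]$ of mass greater than $u$. The masses of the gaps are thus independent and stochastically dominated by exponential variables of mean $D/\tau$. A Chernoff bound gives $\P(\tau\mu(\Omega)>4ND)\le2^Ne^{-2N}\le e^{-N}$. Given $\Pi'$ with $\tau\mu(\Omega)\le4ND$, Bernstein's inequality for the Poisson variable $\Pi(\Omega)$ shows that the first term of \eqref{eq:coverror} exceeds $1/2$ in absolute value with probability at most $2\exp(-\tau^2/(34ND))$.

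Given $\Pi$ and $\Pi'$, the remaining summands are independent and centered, and each ranges over an interval of length $\Delta$. By Hoeffding's inequality, their sum exceeds $1/2$ in absolute value with probability at most $2\exp(-\tau^2/(2ND))$. For large $C_0$ and $M$, therefore, $\P(|F(\zbf)-g(\zbf)|>1)\le\delta/4$. With probability at least $3/4$, the error exceeds $1$ at no more than $\delta M$ of the given points.

\textbf{Step 3: Counting.}
The function $g$ is determined by $\Pi$, $\Pi'$ and the integers $q_{B,j}-q_{B,j-1}$. There are at most $N|\Pi'|$ such integers, and $\E N|\Pi'|\le m\tau V$. Moreover,
\[
|q_{B,j}-q_{B,j-1}|\le2+\Delta^{-2}\big(E_B(c_{B,j})-E_B(c_{B,j-1})\big)^2 .
\]
Given $\Pi'$, the last terms have total expectation at most $\Delta^{-2}NV/\tau=m\tau V$.

Encode each Poisson point with $km+1$ bits, and each integer $v$ with $|v|+2$ bits. The expected code length is at most $Cm\tau V$, so with probability at least $1/2$ the length is at most twice this. Some outcome therefore has both a short code and the accuracy in Step 2. Let $\NN$ consist of the decodings of all short codes. Since $m\tau=C_0m^{k-1/2}\sqrt{\log(1/\delta)}$, it has the required size.
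\end{proof}

\subsubsection{Proofs of Corollaries \ref{cor:uniform} and \ref{cor:spike}}\label{pf:cors}
Every ensemble is a pointwise limit of ensembles with rational parameters and no larger weight, so the suprema below can be taken over countable classes.

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
We may assume that $\phi$ is $1$-Lipschitz and bounded by $1$. Apply Proposition \ref{prop:cover} to the sample with $V=a\lambda_n$. By symmetrization and the maximal inequality for finite classes, the expected supremum is at most
\[
2\zeta+4\delta+2\sqrt{2\log(2|\NN|)/n}\le2\zeta+4\delta+C\big(a\zeta^{-1}\sqrt{\log(1/\delta)}\big)^{1/2}+o(1).
\]
Choose $\zeta$ and $\delta$, and then $a$, to make this smaller than $\eta/2$. The bounded differences inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spike}]
By symmetry, take $\sigma=1$. Let $Q$ be the law of $\xbf$ given $\{\xbf\in E,\ y=-1\}$. Then
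\[
\err(f)-\err^*\ge2\epsilon_0\P(\xbf\in E,\ f(\xbf)<0)\ge2\epsilon_0\alpha\,Q(f<0).
\]
Condition on the number $p$ of observations in $E\times\{-1\}$. With probability tending to one, $p\ge\alpha n/2$. The covariates of these observations are independent with law $Q$. Any $f$ as in the statement is at most $-1$ at half or more of them, and has $V_k(f)\le A'\lambda_p$ with $A'=2A/\alpha$.

Fix an integer $K\ge4$. Let $\mathcal E$ be the event that some $f$ with these two properties has $Q(f<0)\le1/(2K)$. Draw $(K-1)p$ further points from $Q$. On $\mathcal E$, with conditional probability at least $1/2$, such an $f$ is negative at no more than $p$ of the new points. It is then negative at no more than $2p$ of the $M=Kp$ pooled points.

List the pooled points in random order, and apply Proposition \ref{prop:cover} with $\zeta=1/3$ and $\delta=1/(4K)$. If $g\in\NN$ approximates $f$, then $\{i:g_i<-1/2\}$ has at most $3p$ elements and contains at least $p/4$ original points. Given the list, the original points form a uniformly random subset of size $p$. A fixed set of size at most $3p$ contains $p/4$ or more of them with probability at most $2^p(3/K)^{p/4}$. For large $p$, therefore,
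\[
\tfrac12\P(\mathcal E)\le\exp\Big\{p\Big(CA'\sqrt{\log(4K)}+1-\tfrac14\log(K/3)\Big)\Big\}.
\]
For a sufficiently large fixed $K$, this tends to zero. Take $c=\epsilon_0\alpha/K$.
\end{proof}

\subsection{Proofs of Theorem and Proposition in Section \ref{sec:margin}}

\subsubsection{Proof of Theorem \ref{thm:margin}}\label{pf:margin}
\begin{proof}
(a) Here constants may also depend on $\epsilon$ and $B$. Keep only the first $k$ coordinates, whose density is at most $B$. Choose $L$ with $4Bn\le2^L<8Bn$, and take the signed Poisson process of Proposition \ref{prop:poisson}. Each sign has intensity at least $2Bn$. Thinning therefore gives a Poisson process whose intensity is $2n$ times the law of $((x_1,\dots,x_k),y)$. It has at least $n$ points with probability tending to one. Under this coupling, it suffices to interpolate the whole signed process.

Put $L'=\lfloor\epsilon L/2\rfloor$. Cut $[0,1)^k$ along $x_1$ into $2^{s-k}$ equal slabs, and further into a total of $2^{L-L'}$ equal strips. Each slab contains at least $n^{\epsilon/2}$ strips. After stretching the first coordinate, we see that the least interpolating weights in the strips are independent copies of $W_{L'}$.

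Each of these weights is at most the number of points in its strip, since every point can be isolated in a box. With probability tending to one, no strip contains more than $2^{L'+1}$ points. Apply Hoeffding's inequality to the variables $\min(W_{L'},2^{L'+1})$. Their average over a given slab exceeds $\E W_{L'}+2^{L'}L^{-k}$ with probability at most $\exp(-cn^{\epsilon/2}L^{-2k})$.

By Proposition \ref{prop:poisson} and a union bound, with probability tending to one every slab can be interpolated with weight at most $C2^{-s}\lambda_n$. Extend the outer slabs to infinity and apply Proposition \ref{prop:compare}(b).

(b) Take $\phi(u)=\min\{1,(1-u)_+\}$ and $\eta=\err^*/2$ in Corollary \ref{cor:uniform}, and let $a$ be the resulting constant. If $\gamma_n^*>2^s/(a\lambda_n)$, Proposition \ref{prop:compare}(a) gives an $f$ with $V_k(f)\le a\lambda_n$ and empirical $\phi$-loss zero. But $\E\phi(yf(\xbf))\ge\err^*$. The probability of this event tends to zero.
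\end{proof}

\subsubsection{Proof of Proposition \ref{prop:poisson}}\label{pf:poisson}

Set $q=32$. For an integer $\ell$, let $\Gamma=\{0,2^{-\ell},\dots,1-2^{-\ell}\}^k$. We extend a function on $\Gamma$ to be constant on each cube $\xbf+[0,2^{-\ell})^k$ and zero outside $[0,1)^k$. Let $V(f)$ be its least weight as a combination of boxes in $[0,1)^k$. This is a norm.

A \emph{slot} is a random finite collection of points, each with a position $\xbf\in\Gamma$ and a real mark $\xi$. Unindexed sums run over all points of all slots. The following lemma, proved in Appendix \ref{pf:round}, halves the marks in $L^q$.

\begin{lemma}\label{lem:round}
Let $\ell\ge\ell_0(k)$ and $\delta>0$. Consider finitely many independent slots, the law of each being invariant under reversing the signs of all its marks. Suppose that
\begin{enumerate}[label=(\roman*)]
\item for each $\zbf\in\Gamma$, $\ \E\sum\ind(\xbf=\zbf)\le2^\ell/|\Gamma|$ and $\E\sum|\xi|^q\ind(\xbf=\zbf)\le\delta^q2^\ell/|\Gamma|$;
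\item the expected number of points that share their slot with another point is at most $1$.
\end{enumerate}
There is a measurable rule, depending only on $k,\ell,\delta$ and odd in the marks, that produces a function $f$ on $\Gamma$ and a number $\omega$ for each point such that
\[
\E\sum|\xi-\omega-f(\xbf)|^q\le(\delta/2)^q\,2^\ell,\qquad\E\Big[V(f)+\sum|\omega|\Big]\le C\delta\,2^\ell/\ell^{k-1/2}.
\]
\end{lemma}

The amounts $\omega$ will be fitted at the end by isolating boxes. To iterate the lemma, we must restore independence after each use.

\begin{proof}[Proof of Proposition \ref{prop:poisson}]
\textbf{Step 1: Transverse partitions.}
Let $r^*=\lceil k\log_2L\rceil$, and define
\[
\ell_r=\Big\lfloor\frac L{8kr^2}\Big\rfloor,\qquad b_r=2\sum_{i=r+1}^{r^*}\ell_i,\qquad a_r=L-\ell_r-(k-1)b_r
\]
for $1\le r\le r^*$, with $b_0$ given by the same formula. For large $L$, all $\ell_r$ exceed $\ell_0(k)$, and
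\begin{equation}\label{eq:schedule}
a_1\ge0,\qquad a_{r+1}\ge a_r+\ell_r,\qquad b_{r-1}=b_r+2\ell_r .
\end{equation}
An \emph{$r$-tube} is a set $[0,1)\times Z$, where $Z\subseteq[0,1)^{k-1}$ is a dyadic cube of side $2^{-b_r}$. An \emph{$r$-cell} is a set $I\times Z$, where $I$ is a dyadic interval of length $2^{-a_r}$. An $r$-cell contains $2^{\ell_r}$ points on average.

Starting from the given signs $\xi^{(0)}$, we construct marks $\xi^{(r)}$ with the following properties.
\begin{enumerate}[label=(\Alph*)]
\item The marks in an $r$-tube are computed from the signed points of that tube alone. The rule is the same for all $r$-tubes up to translation, and is odd in the original signs. It reads at most the first $a_r+\ell_r$ binary digits of the first coordinates, and none if $r=0$.
\item $\E\sum|\xi^{(r)}|^q\le2^{-qr}2^L$.
\end{enumerate}

\textbf{Step 2: One round.}
Assume (A) and (B) for $r-1$. Rescale an $r$-cell to the unit cube, and round its points down to the grid $\Gamma$ with $\ell=\ell_r$. Take as slots the intersections of the cell with the $(r-1)$-tubes, carrying the marks $\xi^{(r-1)}$. By (A), the slots are independent and sign-invariant, and they have the same law up to translation.

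By \eqref{eq:schedule}, the last $k-1$ grid coordinates of a point are determined by its slot, and each value belongs to equally many slots. The first grid coordinate consists of digits $a_r+1,\dots,a_r+\ell_r$. These have not yet been read, so they are uniform and independent of the marks. Thus (i) holds with
\[
\delta^q=2^{-\ell_r}\,\E\sum_{\text{cell}}|\xi^{(r-1)}|^q ,
\]
a number that depends on the cell only through $I$. There are at least $2^{2\ell_r}$ slots, so each has a Poisson number of points with mean at most $2^{-\ell_r}$. This gives (ii).

Apply Lemma \ref{lem:round} in each cell, doing nothing if $\delta=0$. Let $f^{(r)}$ be the sum of the resulting functions, each supported on its own cell, and put $\xi^{(r)}=\xi^{(r-1)}-\omega^{(r)}-f^{(r)}(\xbf)$. Then (A) and (B) hold for $r$. By (B) for $r-1$ and Jensen's inequality, the average of $\delta$ over the cells is at most $2^{1-r}$. Hence the expected weight of $f^{(r)}$, plus $\E\sum|\omega^{(r)}|$, is at most
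\[
C2^{-r}2^L/\ell_r^{k-1/2}\le C2^{-r}r^{2k}\,2^L/L^{k-1/2}.
\]
The factors $2^{-r}r^{2k}$ have a finite sum.

\textbf{Step 3: Exact interpolation.}
At each point, $\xi^{(0)}-\sum_rf^{(r)}(\xbf)=\sum_r\omega^{(r)}+\xi^{(r^*)}$. The points are almost surely distinct, so we can add this amount on a box isolating that point. By (B) and H\"older's inequality, $\E\sum|\xi^{(r^*)}|\le2^{L-r^*}\le2^LL^{-k}$. The total expected weight is at most $C2^L/L^{k-1/2}$.
\end{proof}

\subsection{Proofs of Lemma and Theorems in Section \ref{sec:risk}}

\subsubsection{Proof of Lemma \ref{lem:ada}}\label{pf:ada}
\begin{proof}
If the algorithm has stopped, (b) is immediate, so assume it has not. Round $t$ multiplies the empirical exponential loss by $Z(a_t)$, where $Z(a)=\cosh a-\gamma_t\sinh a$. This function is log-convex, with $Z(0)=1$ and $Z(u)=1/\cosh u$ at $u=\artanh\gamma_t$. Concavity of $\tanh$ gives $\log\cosh u\ge\frac12u\tanh u$. Hence $-\log Z(a_t)\ge\nu\log\cosh u\ge\frac12a_t\gamma_t$, and
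\begin{equation}\label{eq:progress}
S_T\ge\frac12\sum_{t\le T}a_t\gamma_t .
\end{equation}
Since $a_t\ge\nu\gamma_t$ and $\gamma_t\ge\rho\gamma_n^*$, the first part of (a) follows.

Put $A_T=\sum_{t\le T}a_t\ge\|F_T\|_s$. We have $\gamma_t\ge\tanh a_t\ge a_t/(1+a_t)$. The Cauchy--Schwarz inequality and \eqref{eq:progress} give $A_T^2\le2S_T(T+A_T)$, so $A_T\le2S_T+\sqrt{2TS_T}$. This completes (a).

The count in (b) is Markov's inequality for $e^{-y_iF_T(\xbf^{(i)})}$. The first norm bound follows from (a). The second follows from $S_T\ge\frac12\rho\gamma_n^*A_T$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:overfit}}\label{pf:overfit}
\begin{proof}
Let $\alpha$ be as in \eqref{eq:noise}, and work on the event $\gamma_n^*\ge2^s/(C_1\lambda_n)$ of Theorem \ref{thm:margin}(a). For all $T\ge CT_n^*$, Lemma \ref{lem:ada}(a) gives $S_T\ge\nu\rho^2C/(2C_1^2)$. Choose $C$ so that this forces $e^{-S_T/2}\le\alpha/4$, and hence $S_T\ge1$.

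By Lemma \ref{lem:ada}(b) and Proposition \ref{prop:compare}(a), every such $G_T$ satisfies the hypotheses of Corollary \ref{cor:spike} with $A=4C_1/\rho$. It has the same sign as $F_T$. For the last assertion, apply the corollary to $f/(\rho\gamma_n^*)$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:iff}}\label{pf:iff}
\begin{proof}
Here $k=d$.

\textbf{Step 1: Sufficiency.}
Suppose $T=T_n=o(T_n^*)$, so that $2^s(1+\sqrt T)=o(\lambda_n)$. Fix $\eta\in(0,1/2)$ and put $S_0=2\log(1/\eta)$. We distinguish a small and a large empirical loss, as is done for the logistic loss in \cite{Tg13}.

If $S_T\ge S_0$, Lemma \ref{lem:ada}(b) and Proposition \ref{prop:compare}(a) give $V_d(G_T)=o(\lambda_n)$. At most $\eta n$ indices have $y_iG_T(\xbf^{(i)})<1$. Corollary \ref{cor:uniform} with $\phi(u)=\min\{1,(1-u)_+\}$ then yields $\err(F_T)\le\eta+o_P(1)$.

Now suppose $S_T<S_0$. By Lemma \ref{lem:ada}(a), $V_d(F_T)=o(\lambda_n)$. Write $R(f)=\E e^{-yf(\xbf)}$, let $R_n$ be its empirical version, and let $R^*$ be its infimum over measurable functions. Bounded measurable functions can be approximated in probability by uniformly bounded combinations of boxes, and these lie in the span of $\HH_d$. So we may fix $\bar f$ in this span with $R(\bar f)\le R^*+\eta$.

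We claim that $R_n(F_T)\le R_n(\bar f)+\eta$ once $T$ exceeds a constant depending only on $\bar f,\eta,\rho$ and $\nu$; the argument follows \cite{BRZ06,BT07}. If the claim fails, then $R_n(F_{t-1})>R_n(\bar f)+\eta$ for all $t\le T$. Convexity and $R_n(F_{t-1})\le1$ give
\[
\eta<\frac1n\sum_ie^{-y_iF_{t-1}(\xbf^{(i)})}\,y_i(\bar f-F_{t-1})(\xbf^{(i)})
\le\frac{\gamma_t}\rho\big(\|\bar f\|_d+2S_0+\sqrt{2tS_0}\big).
\]
Thus $\sum_{t\le T}\gamma_t^2$ grows at least like a multiple of $\log T$. For large $T$, this contradicts $\frac\nu2\sum_{t\le T}\gamma_t^2\le S_T<S_0$.

Let $\widetilde F$ be $F_T$ clipped to $[-\log(1/\eta),\log(1/\eta)]$. It has the same sign as $F_T$, and $R_n(\widetilde F)\le R_n(F_T)+\eta$. Corollary \ref{cor:uniform} for the clipped exponential, and the law of large numbers for $\bar f$, give $R(\widetilde F)\le R^*+3\eta+o_P(1)$. Zhang's inequality \cite{Zh04} states that $\err(f)-\err^*\le\sqrt{2(R(f)-R^*)}$ for every measurable $f$. Hence $\err(F_T)\le\err^*+\sqrt{6\eta}+o_P(1)$. As $\eta$ is arbitrary, the two cases prove consistency.

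\textbf{Step 2: Necessity.}
Suppose $T_n\ge c_0T_n^*$ along a subsequence, where $c_0>0$. For a small $\beta>0$, define $P$ as follows. With probability $1-\beta$, let $\xbf=(1,\dots,1)$ and $y=1$. Otherwise let $\xbf$ be uniform on $[0,1)^d$ and, independently, let $y=1$ with probability $3/4$. Then \eqref{eq:noise} holds with $\alpha=\beta/4$.

Apply Theorem \ref{thm:margin}(a), with $\epsilon/2$ in place of $\epsilon$, to the $(\beta+o_P(1))n$ observations in $[0,1)^d$. Add $\ind(x_1\ge1)$ to the interpolant. With probability tending to one, this gives
\[
\gamma_n^*\ge2^s/(C_1\beta\lambda_n),
\]
where $C_1$ does not depend on $\beta$. Along the subsequence, $S_{T_n}\ge\nu\rho^2c_0/(2C_1^2\beta^2)$. Choose $\beta$ small enough that this implies $e^{-S_{T_n}/2}\le\beta/16$. Lemma \ref{lem:ada}(b), Proposition \ref{prop:compare}(a) and Corollary \ref{cor:spike} show that the excess risk is bounded away from zero along the subsequence, with probability tending to one.
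\end{proof}

\subsection{Proof of Lemma \ref{lem:round}}\label{pf:round}

A dyadic box in $[0,1)^k$ has \emph{shape} $\pbf\in\{1,2,\dots\}^k$ if its $i$th side has length $2^{1-p_i}$. Write $|\pbf|=\sum_ip_i$. For $2k\le m\le\ell$, let $\mathcal R$ be the family of boxes with $|\pbf|=m$. They have volume $2^{k-m}$, and the number of their shapes is
\[
N=\binom{m-1}{k-1}\asymp m^{k-1}.
\]
An intersection of boxes in $\mathcal R$, if nonempty, is a dyadic box $Q$ of some shape $\ubf$ with $|\ubf|=m+j$, $j\ge0$. We will use two counts:
\begin{equation}\label{eq:counts}
\#\{\ubf:|\ubf|=m+j\}\le CN(j+1)^{k-1},\qquad
n_Q:=\#\{R\in\mathcal R:R\supseteq Q\}\le\min(j+1,m)^{k-1}.
\end{equation}

For an interval, the Haar function equals $1$ on the left half and $-1$ on the right half. Let $h_R$ be the tensor product of the Haar functions of the sides of $R$. Put $\II\mu(\xbf)=\int_{[\mathbf 0,\xbf]}\mu$ and $\psi_R=\II h_R/|R|$. The function $\psi_R$ is a product of tents; it is supported on $R$ and takes values in $[0,1]$. Rounding thresholds up to the grid, as in \cite[Lemma 1]{KG26}, does not change $\II\mu$ on $\Gamma$ and expresses it through boxes $\prod_i[t_i,1)$. Therefore
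\begin{equation}\label{eq:discretize}
V(\II\mu|_\Gamma)\le\int|\mu| .
\end{equation}
Below, $\|\cdot\|_q$ is the $L^q$ norm of a random variable.

\subsubsection{Gaussian Sums of Tents}

\begin{lemma}\label{lem:riesz}
Let $g=(g_R)_{R\in\mathcal R}$ be standard Gaussian and let $0<\theta\le1$. There is a function $H_g$ on $\Gamma$, depending measurably on $g$, such that
\[
\E V(H_g)\le C\theta^{-3}2^mm^{(k-2)/2},\qquad
\Big\|H_g(\xbf)-\sum_Rg_R\psi_R(\xbf)\Big\|_q\le C\theta\sqrt N\quad\text{for all }\xbf\in\Gamma .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: A product density.}
Let $\varepsilon_R$ be independent fair signs and let $\beta=\theta^2m^{-(k-2)/2}/12$. Define
\[
\mu=\prod_{|\pbf|=m}\Big(1+\beta\sum_{R\text{ of shape }\pbf}\varepsilon_Rh_R\Big)=1+\beta\sum_R\varepsilon_Rh_R+\varrho .
\]
At each point, the factors are nonnegative and independent with mean one. Thus $\E\int|\mu|=1$. The remainder is
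\[
\varrho=\sum_S\beta^{|S|}\varepsilon_Sh_S,\qquad\varepsilon_S=\prod_{R\in S}\varepsilon_R,\qquad h_S=\prod_{R\in S}h_R,
\]
where $S$ runs over the sets of at least two boxes of $\mathcal R$ with nonempty intersection $Q_S$. The shape $\ubf$ of $Q_S$ has $|\ubf|=m+j$ with $j\ge1$. Put $b^2=(q-1)\beta^2$. By \eqref{eq:counts}, $b^2n_Q\le(j+1)/4$, and so
\begin{equation}\label{eq:activity}
\sum_{S:Q_S=Q}b^{2|S|}\le b^4n_Q^2e^{b^2n_Q}\le C\beta^4(j+1)^{2k}2^{j/2}.
\end{equation}

Give the constant function on $[0,1)$ index $0$, and the Haar functions of intervals of length $2^{1-v}$ index $v\ge1$. Their tensor products form an orthogonal basis, indexed by vectors $\vbf$. Let $P_m$ be the projection onto those with $|\vbf|\le m$.

In each coordinate, $h_S$ is, up to sign, the Haar function or the indicator of the corresponding side of $Q=Q_S$. Expanding the indicators gives
\begin{equation}\label{eq:expand}
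h_S=\sum_{\mathbf 0\le\vbf\le\ubf}c_{S,\vbf}\,h_{Q,\vbf},\qquad|c_{S,\vbf}|\le C2^{|\vbf|-|\ubf|}.
\end{equation}
Here $h_{Q,\vbf}$ is the unique basis function of index $\vbf$ whose support $Q^{\vbf}$ contains $Q$. We have $|Q^{\vbf}|\le2^{k-|\vbf|}$ and $|\II h_{Q,\vbf}|\le|Q^{\vbf}|\ind_{Q^{\vbf}}$.

\textbf{Step 2: High frequencies.}
By \eqref{eq:expand},
\[
|\II(h_S-P_mh_S)(\xbf)|\le C2^{-m-j}\sum_{\vbf\le\ubf,\ |\vbf|>m}\ind(\xbf\in Q^{\vbf}).
\]
The sum has at most $(j+1)^k$ terms. For each $\vbf$, at most $2^j$ boxes $Q$ of shape $\ubf$ have $\xbf\in Q^{\vbf}$. By Cauchy--Schwarz, the squares of the right side, summed over these boxes, total at most $C2^{-2m-j}(j+1)^{2k}$.

Bonami's inequality \cite[Chapter 9]{OD14} states that $\|\sum_Sc_S\varepsilon_S\|_q^2\le\sum_S(q-1)^{|S|}c_S^2$. Together with \eqref{eq:counts} and \eqref{eq:activity}, it gives
\begin{equation}\label{eq:high}
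\|\II(\varrho-P_m\varrho)(\xbf)\|_q^2\le C\beta^4N2^{-2m}\sum_{j\ge1}(j+1)^{5k}2^{-j/2}\le C\beta^4N2^{-2m}.
\end{equation}

\textbf{Step 3: Low frequencies.}
If $k=2$, distinct shapes with the same sum differ in both coordinates. Then $h_S=\pm h_{Q_S}$ and $P_m\varrho=0$. If $k\ge3$, \eqref{eq:expand} gives
\[
\int(P_mh_S)^2\le C2^{-|\ubf|}\sum_{i\ge j}(i+1)^{k-1}2^{-i}\le C2^{-|\ubf|}(j+1)^{k-1}2^{-j}.
\]
There are at most $2^{|\ubf|}$ boxes of shape $\ubf$. Orthogonality of the $\varepsilon_S$, with \eqref{eq:counts} and \eqref{eq:activity}, yields
\[
\E\int(P_m\varrho)^2\le C\beta^4N\le Cm^{3-k}\le C .
\]
Define $\widetilde H=2^{m-k}\beta^{-1}\II(\mu-1-P_m\varrho)$ on $\Gamma$. In both cases, \eqref{eq:discretize} and \eqref{eq:high} give
\[
\E V(\widetilde H)\le C2^m/\beta,\qquad\Big\|\widetilde H(\xbf)-\sum_R\varepsilon_R\psi_R(\xbf)\Big\|_q\le C\beta\sqrt N\le C\theta^2\sqrt N .
\]

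\textbf{Step 4: Gaussian coefficients.}
Given $g$, draw the signs independently with means $\theta g_R\ind(|g_R|\le1/\theta)$. Unconditionally they are independent and fair. Put $H_g=\theta^{-1}\E[\widetilde H\mid g]$. By Jensen's inequality, both claims follow once we bound the omitted sum $\sum_Rg_R\ind(|g_R|>1/\theta)\psi_R(\xbf)$. It has at most $N$ nonzero terms, which are independent, symmetric and bounded by $\theta g_R^2$ in absolute value. The Khintchine and Minkowski inequalities bound its $L^q$ norm by $C\theta\sqrt N$.
\end{proof}

\subsubsection{Fitting Bounded Marks}

\begin{lemma}\label{lem:ridge}
Let $1\le K\le N^2$ and $K\bar n\le N2^m\le4K\bar n$. Consider finitely many independent sign-invariant slots, each containing at most one point. Suppose the marks lie in $[-1,1]$, and the expected number of points at each position of $\Gamma$ is at most $\bar n/|\Gamma|$. There is a measurable rule, depending only on $k,\ell,m,K$, ignoring empty slots and odd in the marks, that produces a function $f$ on $\Gamma$ with
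\begin{enumerate}[label=(\alph*)]
\item $\E V(f)\le CK^3\bar n/m^{k-1/2}$;
\item $\E\sum|f(\xbf)-\xi|^q\le C\bar nK^{-1/2}$;
\item $\|f(\zbf)\|_q\le CK^{-1/4}$ for every fixed $\zbf\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: The kernel.}
Put $G(\zbf,\zbf')=\sum_R\psi_R(\zbf)\psi_R(\zbf')$. This is at most the number of boxes in $\mathcal R$ containing both points. Fix $\zbf$ and an integer $r\le q$. Expand the $r$th power of that number, and group the $r$-tuples of boxes by their intersection. For $\zbf'$ uniform on $\Gamma$, \eqref{eq:counts} gives
\[
\E G(\zbf,\zbf')^r\le CN\sum_{j\ge0}(j+1)^{(r+1)(k-1)}2^{-m-j}\le CN2^{-m}.
\]
Summing over the points of the slots, we obtain
\begin{equation}\label{eq:offdiag}
\E\sum G(\zbf,\xbf)^r\le C\bar nN2^{-m}\le CN^2/K .
\end{equation}

Next let $\zbf$ be uniform on $\Gamma$. Call a shape $\pbf$ good if, for every $i$, the binary digits $p_i$ and $p_i+1$ of $z_i$ differ. For a good shape, the box containing $\zbf$ has $\psi_R(\zbf)\ge4^{-k}$. The indicators that consecutive digits differ are independent fair bits. At most $km$ of them matter, and each affects at most $m^{k-2}$ shapes. The number of good shapes has mean $2^{-k}N$, so the bounded differences inequality gives
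\begin{equation}\label{eq:diag}
\P\big(G(\zbf,\zbf)<cN\big)\le e^{-cm}\le C/K .
\end{equation}

\textbf{Step 2: The rule.}
Condition on which slots are occupied and on their positions $\xbf^{(i)}$; call this information the design. The marks $\xi_i$ are then independent and symmetric. Let $\Psi=(\psi_R(\xbf^{(i)}))_{i,R}$, $G=\Psi\Psi^\top$ and $\tau=K^{-1/4}$. The ridge regression matrix
\[
T=\Psi^\top(G+\tau NI)^{-1}
\]
has operator norm at most $\kappa:=(\tau N)^{-1/2}$.

Given $\xi$, draw independent signs with means $\xi_i$, and multiply them by the absolute values of independent standard Gaussians. The resulting vector $w$ is standard Gaussian given the design, and $\E[w\mid\text{design},\xi]=\sqrt{2/\pi}\,\xi$. With a further independent standard Gaussian vector $w'$, put
\[
g=\kappa^{-1}Tw+(I-\kappa^{-2}TT^\top)^{1/2}w' .
\]
This vector is also standard Gaussian given the design. Apply Lemma \ref{lem:riesz} with $\theta=K^{-3/8}$, and define
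\[
f=\sqrt{\pi/2}\;\kappa\,\E[H_g\mid\text{design},\xi].
\]
By Jensen's inequality,
\[
\E V(f)\le C\kappa K^{9/8}2^mm^{(k-2)/2}\le CK^{9/4}\bar nN^{-3/2}m^{(k-2)/2},
\]
which proves (a). Since $\kappa\theta\sqrt N=K^{-1/4}$, we also have
\begin{equation}\label{eq:linear}
f=\sum_R(T\xi)_R\psi_R+e,\qquad\E\big[|e(\zbf)|^q\mid\text{design}\big]\le CK^{-q/4}\quad\text{for all }\zbf\in\Gamma .
\end{equation}
It remains to prove (b) and (c) for the linear part of \eqref{eq:linear}.

\textbf{Step 3: The errors.}
The residual vector of the linear part is $J\xi$, where $J=\tau N(G+\tau NI)^{-1}$ and $0\preceq J\preceq I$. Khintchine's inequality gives
\[
\E\big[|(J\xi)_i|^q\mid\text{design}\big]\le C\big((J^2)_{ii}\big)^{q/2}\le C(J^2)_{ii}.
\]
The spectral measure of $G$ at the $i$th coordinate vector has mean $G_{ii}$ and variance $\sum_{i'\ne i}G_{ii'}^2$. Split it at $G_{ii}/2$ and use Chebyshev's inequality. When $G_{ii}\ge cN$, this gives
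\[
(J^2)_{ii}\le C\tau^2+CN^{-2}\sum_{i'\ne i}G_{ii'}^2 .
\]
Otherwise use $(J^2)_{ii}\le1$. Independence of the slots, \eqref{eq:offdiag} and \eqref{eq:diag} now yield $\E\sum_i(J^2)_{ii}\le C\bar n(\tau^2+1/K)$. This proves (b).

At a fixed $\zbf$, Khintchine's inequality bounds the conditional $L^q$ norm of the linear part by
\[
C(\tau N)^{-1}\Big(\sum_iG(\zbf,\xbf^{(i)})^2\Big)^{1/2}.
\]
For independent nonnegative variables, Rosenthal's inequality states that $\E(\sum_iX_i)^p\le C_p\{(\sum_i\E X_i)^p+\sum_i\E X_i^p\}$ for $p\ge1$. With \eqref{eq:offdiag} and $K\le N^2$, it gives $\E(\sum_iG(\zbf,\xbf^{(i)})^2)^{q/2}\le C(N^2/K)^{q/2}$. The unconditional norm is thus at most $C/(\tau\sqrt K)=CK^{-1/4}$, proving (c).

Finally, replace the rule $\xi\mapsto f_\xi$ by $(f_\xi-f_{-\xi})/2$. This rule is odd, and it satisfies the same bounds by symmetry and convexity.
\end{proof}

\subsubsection{Fitting Unbounded Marks}

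\begin{proof}[Proof of Lemma \ref{lem:round}]
By scaling, assume $\delta=1$. Let $j^*=\lceil(k/31)\log_2\ell\rceil$. Set $\omega=\xi$ at every point that shares its slot or has $|\xi|>2^{j^*}$, and $\omega=0$ elsewhere. By (i), (ii) and H\"older's inequality,
\[
\E\sum|\omega|\le2^{\ell/q}+2^{-31j^*}2^\ell\le C2^\ell\ell^{-k}.
\]

Assign each remaining point to level $0$ if $|\xi|\le1$, and to level $j\in\{1,\dots,j^*\}$ if $2^{j-1}<|\xi|\le2^j$. By (i), the expected number of level-$j$ points at each position is at most $\bar n_j/|\Gamma|$, where $\bar n_j=2^{\ell-q(j-1)}$.

Put $K_j=K_02^{8j}$, with $K_0\ge1$ a constant chosen below. Let $m_j$ be the least $m\ge2k$ with $N2^m\ge K_j\bar n_j=K_02^{32}2^{\ell-24j}$. For large $\ell$, we have $\ell/2\le m_j\le\ell$ and $N2^{m_j}\le4K_j\bar n_j$. Also $K_j\le2^8K_0\ell^{8k/31}\le N^2$, because $8k/31<2k-2$. So Lemma \ref{lem:ridge} applies to the level-$j$ points with marks $2^{-j}\xi$. Call its output $f_j$, and set $f=\sum_j2^jf_j$. Since $q=32$,
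\[
\E V(f)\le C\sum_j2^jK_j^3\bar n_j/\ell^{k-1/2}\le CK_0^3\,2^\ell/\ell^{k-1/2}.
\]

At any point, $f(\xbf)+\omega-\xi=\sum_j2^je_j$. Here $e_j=f_j(\xbf)-2^{-j}\xi$ if the point has level $j$, and $e_j=f_j(\xbf)$ otherwise. In the second case its slot contains no level-$j$ point. Conditionally on that slot, $f_j$ is the output of the same rule on the other slots, which still satisfy the hypotheses of Lemma \ref{lem:ridge}. Parts (b) and (c) of that lemma therefore give
\[
\E\sum|e_j|^q\le C\bar n_jK_j^{-1/2}+C2^\ell K_j^{-q/4}.
\]
By Minkowski's inequality,
\[
\Big(\E\sum|\xi-\omega-f(\xbf)|^q\Big)^{1/q}\le C2^{\ell/q}\sum_{j\ge0}\big(K_0^{-1/64}2^{-j/8}+K_0^{-1/4}2^{-j}\big).
\]
The constant $C$ here does not depend on $K_0$. Choosing $K_0$ large makes the right side at most $2^{\ell/q}/2$. The whole construction is odd in the marks, which completes the proof.
\end{proof}

\end{document}
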